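\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\cdbc}[1]{D^b_c(#1)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\at}{\operatorname{at}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
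\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{FULLY FAITHFUL INTEGRAL FUNCTORS AND MINIMAL MODELS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fully faithful integral functors between Gorenstein projective varieties of the same dimension, the target having canonical singularities. We prove that Bridgeland's criterion for equivalence can be replaced by a numerical condition, which need only be checked at one point when the target is a minimal model. It follows that a fully faithful functor between minimal models of the same dimension and the same numerical dimension is an equivalence. We also prove that, if the source is not uniruled, the image of the functor contains the structure sheaf of a general point. No section of a power of the canonical sheaf is required, and the abundance conjecture is not used.
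\end{abstract}
\maketitle

{\small \tableofcontents}

\section*{Introduction}

Bondal and Orlov \cite{BO95,BO02} proposed to regard the minimal model program as a process that makes the derived category smaller. In Kawamata's formulation \cite{Kaw02,Kaw17}, inequalities between canonical divisors should correspond to fully faithful functors. The passage from inequalities to functors fails in general \cite{ZZ26}. This paper deals with the opposite passage: what does a fully faithful functor between varieties of the same dimension say about their geometry, and is the derived category of a minimal model really minimal? Minimal models are usually singular, so we work with the integral functors for Gorenstein schemes of Hern\'andez Ruip\'erez, L\'opez Mart\'{\i}n and Sancho de Salas \cite{HLS07}, who had the minimal model problem among their motivations.

For equivalences the link with the canonical divisor is well understood, because an equivalence commutes with the Serre functors. Kawamata \cite{Kaw02} deduced from this that nefness and the numerical dimension of the canonical divisor are derived invariants, and that derived equivalent varieties of general type are $K$-equivalent. Conversely, Bridgeland \cite{Bri99} proved that a fully faithful functor $\Phi\colon\cdbc X\to\cdbc Y$ is an equivalence if
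$$
\Phi(\cO_x)\otimes\omega_Y\simeq\Phi(\cO_x)\qquad\text{for every closed point }x\in X .
$$
This was extended to Gorenstein schemes in \cite[Thm.~1.27]{HLS07}.

Less is known about embeddings, which do not commute with the Serre functors. In the smooth case one has $\dim X\le\dim Y$ \cite{Ola21}, and the case of equal dimensions was raised in \cite{Kaw17}. Kawatani and Okawa \cite{KO15} showed that the structure sheaf of a point outside the base locus of $|K_Y|$ lies in one of the components of any semiorthogonal decomposition. Building on this, Li, Lin and Zhao \cite{LLZ24} proved that $X$ and $Y$ are birational if they have the same dimension, $K_X$ is ample and $H^0(X,\omega_X)\ne0$. These arguments need a section of the canonical sheaf itself. A section of a power is not enough, as the exceptional line bundles on an Enriques surface show.

In the three statements below, $X$ and $Y$ are Gorenstein varieties of the same dimension, $Y$ has canonical singularities, and $\Phi\colon\cdbc X\to\cdbc Y$ is a fully faithful integral functor whose kernel is of finite projective dimension over both factors. When $X$ and $Y$ are smooth, every exact fully faithful functor is of this kind \cite{Or97}. Our first result is a numerical form of Bridgeland's criterion.

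\begin{thm*}[Theorem \ref{t:criterion}]
The functor $\Phi$ is an equivalence if and only if $K_Y$ is numerically trivial on the support of $\Phi(\cO_x)$ for every closed point $x\in X$. If $K_Y$ is nef, it is enough that this holds for one closed point.
\end{thm*}

Thus, if $K_Y$ is numerically trivial, every such functor is an equivalence, although $\cdbc Y$ may have many semiorthogonal decompositions. There is a relative version, in which a single fibre decides (Corollary \ref{c:relative}). The main application concerns minimal models. We write $\kappa$ for the Kodaira dimension and $\nu$ for the numerical dimension of a nef canonical divisor.

\begin{thm*}[Theorem \ref{t:minimal}]
Assume that $K_Y$ is nef. Then $\Phi$ is an equivalence if and only if $K_X$ is nef and $\nu(X)=\nu(Y)$. It is also an equivalence whenever $\kappa(X)\ge\nu(Y)$. If $K_Y$ is semiample, $\Phi$ is an equivalence if and only if $\kappa(X)=\kappa(Y)$.
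\end{thm*}

In particular, the complement of one smooth minimal model in another of the same dimension is never a phantom category (Corollary \ref{c:phantom}). When $Y$ is not minimal, blow-ups give proper embeddings. The third result says that, for a source which is not uniruled, every embedding shares with them the property of having a torsion complement.

\begin{thm*}[Theorem \ref{t:generic}]
If $X$ is not uniruled, there is a dense open subset $U\subseteq Y$ such that $\cO_y$ is in the image of $\Phi$ for every closed point $y\in U$. Both orthogonals to the image are supported on $Y\setminus U$.
\end{thm*}

These results fall short of a complete answer to the minimality question in one respect. We do not know whether the derived category of a minimal model can contain that of a variety of the same dimension and smaller Kodaira dimension.

The first section attaches a spectral variety to $\Phi$. The comparison between the two adjoints of $\Phi$ is an endomorphism of the kernel twisted by $\omega_X^{-1}\boxtimes\omega_Y$. It has cohomological degree zero because the dimensions agree, so it has eigenvalues. A trace computation shows that these are not all zero,  and that they cannot all vanish to order one or more along a divisor of $X$. This is an analogue of Laumon's theorem that the global nilpotent cone is isotropic \cite{Lau88}. The forms involved are built from Atiyah classes as in \cite{KM09}. In the second section we show that, when $K_Y$ is nef and the eigenvalues have no zeros over the generic point of $X$, the order of vanishing is an integer, and hence zero. This step adapts the divisibility of Euler characteristics by the multiplicity of a fibre, used by Esnault, Levine and Wittenberg \cite{ELW15}. The idea of splitting off a point by means of a canonical form, used in Lemma \ref{l:points}, goes back to \cite{KO15}.

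\medskip

The ground field is $\bC$. Unless it is said to be affine, a variety is an integral projective scheme. We denote by $D(X)$ the derived category of complexes with quasi-coherent cohomology, and by $\cdbc X$ the subcategory of bounded complexes with coherent cohomology. The derived dual is written $(-)^\vee$, and pull-backs of line bundles are often left out of the notation. The image of a functor means its essential image. For a Gorenstein variety, canonical and rational singularities are the same thing \cite[Cor.~5.24]{KM98}.

\section{The spectral variety of a fully faithful functor}

\subsection{Preliminary results}

Let $\cL$ be a line bundle on a noetherian scheme $Z$. Let $\rho\colon\Spec\Sym\cL^{-1}\to Z$ be its total space and $\lambda$ the tautological section of $\rho^\ast\cL$. Given $\cM$ in $\cdbc Z$ and a morphism $f\colon\cM\to\cM\otimes\cL$, we denote by $\widetilde\cM$ the cone of
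$$
\rho^\ast f-\lambda\colon\rho^\ast(\cM\otimes\cL^{-1})\to\rho^\ast\cM ,
$$
and by $\Sigma(\cM,f)$ the support of $\widetilde\cM$, with its reduced structure. If $\cM$ is a sheaf, $\widetilde\cM$ is just $\cM$ regarded as a $\Sym\cL^{-1}$-module through $f$.

\begin{lem}\label{l:spectral}
Write $\Sigma=\Sigma(\cM,f)$.
\begin{enumerate}
\item $\Sigma$ is finite over $Z$ with image $\supp\cM$. The morphism $f$ is an isomorphism if and only if $\lambda$ has no zeros on $\Sigma$.
\item A decomposition of $\Sigma$ into two disjoint closed subsets comes from a direct sum decomposition of $(\cM,f)$.
\item The formation of the set $\Sigma$ commutes with derived inverse images, whenever these are bounded.
\item If $Z$ is Gorenstein, then $\Sigma(\cM^\vee,f^\vee)=\Sigma$, where $f^\vee\colon\cM^\vee\to\cM^\vee\otimes\cL$ is the transpose of $f$.
\end{enumerate}
\end{lem}

\begin{proof}
The morphism $\rho^\ast f-\lambda$ is injective on cohomology sheaves, with cokernels $\cH^i(\cM)^\sim$. This gives (1). It also shows that the natural morphism $\cM\to\rho_\ast\widetilde\cM$ is an isomorphism. This isomorphism transforms $f$ into $\lambda$, so (2) follows by decomposing $\widetilde\cM$ according to its support. The formation of $\widetilde\cM$ commutes with derived inverse images, and so do supports by Nakayama's lemma; this is (3). Finally, $(\cM^\vee)^\sim$ is the dual of $\widetilde\cM$ up to a shift and a twist, and duality preserves supports on a Gorenstein scheme.
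\end{proof}

We shall also use the following remark several times.

\begin{lem}\label{l:antinef}
Let $W$ be a connected projective scheme over a field, and consider a line bundle of degree $\le0$ on every curve of $W$. Then a section of it vanishes either at every point or at no point.
\end{lem}

\begin{proof}
Otherwise some irreducible component meets the zero set without being contained in it. Then some integral curve does the same, and the line bundle has positive degree on that curve.
\end{proof}

\subsection{Adjoints}\label{ss:adjoints}

The following data are fixed for the rest of the paper:
\begin{itemize}
\item Gorenstein varieties $X$ and $Y$ of dimension $n$, where $Y$ has canonical singularities;
\item an object $\cK$ of $\cdbc{X\times Y}$, of finite projective dimension over $X$ and over $Y$ in the sense of \cite[Def.~1.3]{HLS07}, whose integral functor $\Phi\colon\cdbc X\to\cdbc Y$ is fully faithful.
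\end{itemize}
The functor $\Phi$ preserves perfect complexes. By \cite[Prop.~1.17]{HLS07} it has a left adjoint $G$ with kernel $\cK^\vee\otimes\omega_Y[n]$ and a right adjoint $H$ with kernel $\cK^\vee\otimes\omega_X[n]$. These adjunctions hold on the unbounded categories as well \cite{Riz17}. Since $D(X\times Y)$ is the homotopy category of continuous dg functors from $D(X)$ to $D(Y)$ \cite[Thm.~8.9]{To07}, their units and counits are morphisms of kernels. All morphisms of functors below are understood in this sense.

The counit $G\Phi\to\Id$ is an isomorphism, so the counit $\Phi H\to\Id$ gives a morphism
$$
c\colon H\simeq G\Phi H\to G .
$$
By the triangle identities, $c$ is an isomorphism on the image of $\Phi$, and $\Phi(c)$ is the composition
\begin{equation}\label{e:factor}
\Phi H\to\Id\to\Phi G
\end{equation}
of the counit and the unit. Put $\cL=\omega_X^{-1}\boxtimes\omega_Y$. The shifts in the kernels of $G$ and $H$ are equal, so $c$ is a non-zero morphism $\cK^\vee\to\cK^\vee\otimes\cL$. We denote its transpose by
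$$
\theta\colon\cK\to\cK\otimes\cL .
$$

\begin{lem}\label{l:nonzero}
For every closed point $x\in X$, the morphism $\theta_x\colon\Phi(\cO_x)\to\Phi(\cO_x)\otimes\omega_Y$ induced by $\theta$ is not zero.
\end{lem}

\begin{proof}
Write $\omega_X$ and $\omega_Y$ also for the corresponding twist functors. The description of the kernels gives $H\omega_Y\simeq\omega_XG$. Therefore
$$
\Hom(\Phi\omega_X,\omega_Y\Phi)\simeq\Hom(\omega_X,H\omega_Y\Phi)\simeq\Hom(\omega_X,\omega_X)=\bC .
$$
Since $\theta\ne0$, it is adjoint to an isomorphism. Hence $H(\theta_x)$ is an isomorphism between non-zero objects.
\end{proof}

\begin{defn}
The \emph{spectral variety} of $\Phi$ is $\Sigma=\Sigma(\cK,\theta)$. We denote by $p\colon\Sigma\to X$ and $q\colon\Sigma\to Y$ the projections and by $\Sigma_x$, $\Sigma_y$ their fibres. The union of the irreducible components of $\Sigma$ that dominate $X$ is denoted by $\Sigma^h$.
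\end{defn}

Thus $\Sigma$ is a reduced projective scheme, possibly reducible, which carries a section $\lambda$ of $p^\ast\omega_X^{-1}\otimes q^\ast\omega_Y$.

\begin{lem}\label{l:points}
\begin{enumerate}
\item The fibres of $p$ are non-empty and geometrically connected.
\item Let $y\in Y$ be a closed point. If $\lambda$ has no zeros on some connected component of $\Sigma_y$, then $\cO_y$ is in the image of $\Phi$.
\item If $\cO_y$ is in the image of $\Phi$, then $\Sigma_y$ is non-empty and connected, and $\lambda$ has no zeros on it.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a closed point $x$ one has $\Sigma_x=\Sigma(\Phi(\cO_x),\theta_x)$ as sets. The object $\Phi(\cO_x)$ is non-zero and indecomposable, so Lemma \ref{l:spectral} applies. The statement for the other points follows by constructibility.

(2) By Lemma \ref{l:spectral}, $\Sigma_y$ is the set associated with $G(\cO_y)$ and the morphism
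$$
c_y\colon H(\cO_y)=G(\cO_y)\otimes\omega_X\to G(\cO_y).
$$
The given connected component yields a non-zero direct summand $\cM$ of $G(\cO_y)$ such that $c_y$ induces an isomorphism $\cM\otimes\omega_X\to\cM$. By \eqref{e:factor}, the isomorphism $\Phi(\cM\otimes\omega_X)\to\Phi(\cM)$ factors through $\cO_y$. Since $\cO_y$ is indecomposable, $\Phi(\cM)\simeq\cO_y$.

(3) In this case $c_y$ is an isomorphism and $G(\cO_y)$ is non-zero and indecomposable.
\end{proof}

\subsection{The trace form}

Fix a resolution of singularities $r\colon\widetilde Y\to Y$. As $Y$ has rational singularities,
\begin{equation}\label{e:rational}
H^n(\widetilde Y,r^\ast\omega_Y)\simeq H^n(Y,\omega_Y)\simeq\bC .
\end{equation}
Let $B$ be a smooth affine variety of dimension $n$. By a \emph{pair over $B$} we mean an object $\cM$ of $\cdbc{B\times\widetilde Y}$ together with a morphism $f\colon\cM\to\cM\otimes r^\ast\omega_Y$. The sequence of first principal parts relative to $\widetilde Y$,
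\begin{equation}\label{e:parts}
0\to\cM\otimes\Omega^1_B\to P^1(\cM)\to\cM\to0 ,
\end{equation}
defines the Atiyah class $\at\colon\cM\to\cM\otimes\Omega^1_B[1]$. Composition and exterior product give $\at^n\colon\cM\to\cM\otimes\Omega_B^n[n]$. Since $\cM$ is perfect, we can define the \emph{trace form}
$$
\tau(\cM,f)=\tr(f\circ\at^n)\in H^n(B\times\widetilde Y,\Omega^n_B\boxtimes r^\ast\omega_Y)\simeq H^0(B,\Omega^n_B).
$$
It is $\cO_B$-linear in $f$ and commutes with restriction to affine open subsets of $B$.

Its value at a closed point $b$ is described by the integral functor $\Phi^\cM$ with kernel $\cM$. Let $x_1,\dots,x_n$ be local coordinates at $b$, and let $\partial_1,\dots,\partial_n$ be the dual basis of $T_bB=\Ext^1(\cO_b,\cO_b)$. Restricting \eqref{e:parts} to $\{b\}\times\widetilde Y$, one sees that the contraction of $\at$ with $\partial_i$ is $\pm\Phi^\cM(\partial_i)$. The algebra $\Ext^\bullet(\cO_b,\cO_b)$ is the exterior algebra of $T_bB$, so that
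\begin{equation}\label{e:value}
\tau(\cM,f)(b)=\pm\, n!\,\tr\big(f_b\circ\Phi^\cM(\partial_1\cdots\partial_n)\big)\,dx_1\wedge\dots\wedge dx_n .
\end{equation}

\begin{lem}\label{l:additive}
One has $\tau(\cM,f)=\sum_i(-1)^i\tau(\cH^i(\cM),\cH^i(f))$. Moreover, $\tau$ is additive on short exact sequences of pairs whose underlying objects are sheaves.
\end{lem}

\begin{proof}
The sequence \eqref{e:parts} is an exact functor of $\cM$. Hence, for any finite filtration of a complex representing $\cM$, the Atiyah class lifts to the filtered derived category and induces the Atiyah classes of the graded pieces.

The morphism $f$ also lifts for the two filtrations we need. This is clear for an $f$-stable subsheaf. For the filtration by canonical truncations it holds because this filtration is functorial on the derived category and $f$ has degree zero. All graded pieces are perfect, as $B\times\widetilde Y$ is smooth. Finally, the trace of a morphism in the filtered derived category is the sum of the traces of its graded pieces \cite[V.3.7]{Ill71}.
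\end{proof}

\begin{lem}\label{l:vanishing}
Let $(\cM,f)$ be a pair over $B$ with $\cM$ a sheaf. If $\supp\cM$ does not dominate $B$, or does not dominate $\widetilde Y$, then $\tau(\cM,f)=0$.
\end{lem}

\begin{proof}
In the first case the form vanishes on a dense open subset of $B$. In the second case let $W$ be the closure of the image of $\supp\cM$ in $\widetilde Y$. We argue by induction on $\dim W<n$. Filtering $\cM$ by products of the ideals of the components of $W$, we may assume that $W$ is integral and that $\cM$ is an $\cO_{B\times W}$-module.

Let $g\colon\widetilde W\to W$ be a resolution and $\cM'$ the ordinary inverse image of $\cM$ on $B\times\widetilde W$. The kernel and the cokernel of $\cM\to g_\ast\cM'$, and the higher direct images of $\cM'$, are supported over a proper closed subset of $W$. By induction and Lemma \ref{l:additive} we may replace $\cM$ by $\bR g_\ast\cM'$.

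For a general point $b$ the derived fibre $\cM'_b$ is a sheaf, by generic flatness. The morphism $\Phi^{\bR g_\ast\cM'}(\partial_1\cdots\partial_n)$ is the direct image of an element of $\Ext^n_{\widetilde W}(\cM'_b,\cM'_b)$. This group is zero, because $\widetilde W$ is smooth and projective of dimension less than $n$. We conclude by \eqref{e:value}.
\end{proof}

We now apply this to the kernel $\cK$. Let $B$ be an affine open subset of the smooth locus $X_{sm}$ on which $\omega_X$ has a generator $w$. The restriction of $\cK$ to $B\times Y$ is perfect, since it has finite homological dimension over $Y$ and $B$ is smooth. Hence $\bL r^\ast\cK$ and $\theta(w)$ form a pair over $B$. By linearity there is a regular function $u$ on $X_{sm}$ such that, for all $B$ and $w$,
\begin{equation}\label{e:u}
\tau(\bL r^\ast\cK,\theta(w))=u\,w .
\end{equation}

\begin{prop}\label{p:unit}
The function $u$ has no zeros.
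\end{prop}

\begin{proof}
Let $x$ be a smooth closed point and $\cE=\Phi(\cO_x)$, which is perfect. As $\Phi$ is fully faithful, $\Ext^n(\cE,\cE)$ is a line generated by $\Phi(\partial_1\cdots\partial_n)$. The Serre duality pairing
$$
\Hom(\cE,\cE\otimes\omega_Y)\times\Ext^n(\cE,\cE)\to H^n(Y,\omega_Y),
$$
given by the trace of the composition, is perfect. By Lemma \ref{l:nonzero}, the trace of $\theta_x\circ\Phi(\partial_1\cdots\partial_n)$ is not zero. Traces commute with $\bL r^\ast$, so $u(x)\neq0$ by \eqref{e:rational} and \eqref{e:value}.
\end{proof}

\subsection{Main components}

Let $t$ be a function on an open subset of $X$. We say that $\lambda/t$ is \emph{integral} on a scheme over $\Sigma$ if, in local trivialisations of $\cL$, it satisfies monic equations with regular coefficients.

\begin{thm}\label{t:main}
\begin{enumerate}
\item $X$ is normal and has canonical singularities.
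\item There is an irreducible component $\Sigma_0$ of $\Sigma$ which dominates both $X$ and $Y$ and on which $\lambda$ is not identically zero.
\item Let $D\subset X$ be a prime divisor and $t$ a uniformiser of $\cO_{X,D}$. Then $\lambda/t$ is not integral on $\Sigma^h\times_X\Spec\cO_{X,D}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $h\colon\widetilde X\to X$ be a resolution, and $B\subset\widetilde X$ an affine open subset on which $h^\ast\omega_X$ has a generator $w$. The complex $\bL(h\times r)^\ast\cK$ may be unbounded, but each of its cohomology sheaves is coherent and forms a pair over $B$ with $\theta(w)$. Over a dense open subset of $B$ the complex is bounded. There, by Lemma \ref{l:additive}, $uw$ is a finite alternating sum of the trace forms of these pairs. Those forms are regular on all of $B$, and hence so is $uw$. This proves that
$$
u\,\omega_X\subseteq h_\ast\omega_{\widetilde X}\subseteq\omega_X .
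$$
Thus $u$ is regular on $X$, so it is a non-zero constant, and $h_\ast\omega_{\widetilde X}=\omega_X$. By Grauert--Riemenschneider vanishing and duality, $\bR h_\ast\cO_{\widetilde X}\simeq\cO_X$.

(2) Take $B$ and $w$ as in \eqref{e:u}, and let $\cM$ be a cohomology sheaf of $\bL r^\ast\cK$ on $B\times\widetilde Y$. The sheaf $\widetilde\cM$ has a finite filtration whose quotients are modules over integral closed subschemes of the inverse image of $\Sigma$. Suppose that (2) is false. Then each of these subschemes fails to dominate $B$, or fails to dominate $\widetilde Y$, or is contained in $\{\lambda=0\}$. In the first two cases the quotient has zero trace form by Lemma \ref{l:vanishing}, and in the third its morphism $f$ is zero. Lemma \ref{l:additive} gives $u=0$, which contradicts Proposition \ref{p:unit}.

(3) Suppose that $\lambda/t$ is integral. By (1) we can choose $B$ in \eqref{e:u} so that it meets $D$, the function $t$ is an equation of $D$ on $B$, and $\lambda/t$ is integral on the part of $\Sigma^h$ over $B$. Let $\cM$ be a cohomology sheaf of $\bL r^\ast\cK$ divided by its $\cO_B$-torsion, and let $f$ be induced by $\theta(w)$. Dividing by the torsion does not change the trace form.

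Every component of the support of $\widetilde\cM$ dominates $B$, so this support lies over $\Sigma^h$. A monic equation for $\lambda/t$ on $\Sigma^h$, raised to a suitable power, is then satisfied by the action of $\lambda/t$ on $\widetilde\cM[1/t]$. Hence the subsheaf $\cM'\subset\cM[1/t]$ generated by $\cM$ under $f/t$ is coherent. Now $(\cM',f/t)$ is a pair over $B$, and
$$
\tau(\cM,f)=t\,\tau(\cM',f/t)
$$
because both sides agree on $B\setminus D$. By Lemma \ref{l:additive}, $u$ vanishes on $D\cap B$. This is again a contradiction.
\end{proof}

We call a component as in (2) a \emph{main component}. On a resolution of it one has
\begin{equation}\label{e:ineq}
q^\ast K_Y\sim p^\ast K_X+E,\qquad E=\operatorname{div}\lambda\ge0 .
\end{equation}
Since $p$ and $q$ are surjective, it follows that $\kappa(X)\le\kappa(Y)$, and that $K_Y$ is pseudo-effective if $K_X$ is. It also follows from Lemma \ref{l:points} that the closed points $y$ with $\cO_y$ in the image of $\Phi$ are exactly those of the open set
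\begin{equation}\label{e:U}
U=Y\setminus q(\{\lambda=0\}).
\end{equation}
An object in either orthogonal to the image of $\Phi$ is supported on $Y\setminus U$. The image is an admissible subcategory, so $\Phi$ is an equivalence if and only if $U=Y$, that is, if and only if $\lambda$ has no zeros on $\Sigma$.

\section{Criteria for equivalence and minimal models}

\subsection{Vanishing along divisors}

We first study the zeros of $\lambda$ over the generic point $\eta$ of $X$.

\begin{lem}\label{l:genericX}
Each of the following conditions implies that $\lambda$ has no zeros on $\Sigma_\eta$.
\begin{enumerate}
\item On each irreducible component of $\Sigma^h$, either $\lambda$ is identically zero or its zero set does not dominate $X$.
\item $K_Y$ is numerically trivial on $\supp\Phi(\cO_x)$ for some closed point $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Under (1), the zero set of $\lambda$ is open and closed in $\Sigma_\eta$. This scheme is connected by Lemma \ref{l:points}, and $\lambda$ is not identically zero on it by Theorem \ref{t:main}.

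If (1) fails, there is a curve in $\Sigma_\eta$ on which $\cL$ has positive degree. Specialise it along a discrete valuation ring of $\bC(X)$ dominating $\cO_{X,x}$. After an extension of the ground field, this gives a curve in $\Sigma_x$ on which $\omega_Y$ has positive degree. Thus (2) fails.
\end{proof}

\begin{prop}\label{p:nozeros}
Assume that $\lambda$ has no zeros on $\Sigma_\eta$ and that $K_Y$ is nef on $\supp\Phi(\cO_x)$ for every closed point $x$. Then $\lambda$ has no zeros on $\Sigma^h$.
\end{prop}

\begin{proof}
By hypothesis $\cL$ is nef on the fibres of $p$. We show first that along a divisor of $X$ the section $\lambda$ has a well defined rational order of vanishing, and next that this order is an integer. Theorem \ref{t:main} then forces it to be zero. The last step deals with higher codimension.

Let $D\subset X$ be a prime divisor, $t$ a uniformiser of $\cO_{X,D}$, $R$ the completion of this ring, and $T=\Spec R$. Put $W=\Sigma^h\times_XT$. Every irreducible component of $W$ dominates $T$, and the generic fibre of $W$ is connected.

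\medskip\noindent
a) \emph{There are $a\in\bQ_{\ge0}$ and $N>0$, with $Na$ an integer, such that $\lambda^N/t^{Na}$ generates $\cL^N$ on the normalisation of $W$.}

\medskip
Let $W_i$ be the normalisation of an irreducible component of $W$. Its special fibre is connected, because $R$ is complete. Let $a_i$ be the maximum of $\ord_F\lambda/\ord_Ft$ over the components $F$ of that fibre, and let $N$ be sufficiently divisible. Since $\lambda$ has no zeros on the generic fibre, $t^{Na_i}/\lambda^N$ is a regular section of $\cL^{-N}$ on $W_i$. It does not vanish on the whole special fibre, so it has no zeros by Lemma \ref{l:antinef}.

Consequently $a_i$ is the order of $\lambda$ along the closure of any closed point of the generic fibre of $W_i$, with the normalisation $\ord t=1$. Two components which meet in the generic fibre therefore have the same $a_i$. By connectedness, all the $a_i$ are equal.

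\medskip\noindent
b) \emph{The number $a$ is an integer.}

\medskip
Let $\cG$ be the inverse image on $Y\times T$ of the perfect complex $\Phi(\cO_X)$. For a coherent sheaf $\cF$ on $Y\times T$, write $\chi_\eta(\cF)$ for the Euler characteristic $\chi(\cG,\cF)$ on the generic fibre. If $\cF$ is killed by a power of $t$, put
$$
\chi_0(\cF)=\sum_j(-1)^j\operatorname{length}_R\Ext^j(\cG,\cF).
$$
If $\cF$ is flat over $T$, then $\chi_0(\cF/t^k\cF)=k\,\chi_\eta(\cF)$. By a), $\cL$ is numerically trivial on the image of the special fibre of $W$. A numerically trivial twist does not change Euler characteristics \cite{Kl66}, so
\begin{equation}\label{e:twist}
\chi_0(\cF\otimes\cL)=\chi_0(\cF)
\end{equation}
whenever $\cF$ is supported on that image.

Let $\cM^i$ be the $i$-th cohomology sheaf of the inverse image of $\cK$ on $Y\times T$, divided by its $t$-torsion. The morphism $\theta\colon\cM^i\to\cM^i\otimes\cL$ is an isomorphism on the generic fibre. It is therefore injective, and its cokernel is killed by a power of $t$. Let $\delta_i$ be the value of $\chi_0$ on this cokernel. By \eqref{e:twist}, the value of $\chi_0$ on the cokernel of $\theta^N$ is $N\delta_i$.

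By a), both $\theta^N/t^{Na}$ and its inverse satisfy monic equations, locally, as operators on $\cM^i[1/t]$. The subsheaf $\cM'$ generated by $\cM^i$ under these two operators is thus coherent, and
$$
\theta^N(\cM')=t^{Na}\cM'\otimes\cL^N .
$$
Hence the value of $\chi_0$ on the cokernel of $\theta^N\colon\cM'\to\cM'\otimes\cL^N$ is $Na\,\chi_\eta(\cM^i)$. By the snake lemma, it differs from $N\delta_i$ by
$$
\chi_0\big((\cM'/\cM^i)\otimes\cL^N\big)-\chi_0(\cM'/\cM^i)=0 .
$$
So $a\,\chi_\eta(\cM^i)=\delta_i$ is an integer. On the other hand, Euler characteristics are constant in the family $\cK$, and for a closed point $x$ we get
$$
\sum_i(-1)^i\chi_\eta(\cM^i)=\chi(\Phi(\cO_X),\Phi(\cO_x))=\chi(\cO_X,\cO_x)=1 .
$$
Therefore $a=\sum_i(-1)^i\delta_i$ is an integer.

\medskip\noindent
c) \emph{$\lambda$ has no zeros on $\Sigma^h$ over the generic point of $D$.}

\medskip
If $a\ge1$, then $\lambda/t$ is regular on the normalisation of $W$, and hence integral on $W$. By faithfully flat descent it is integral on $\Sigma^h\times_X\Spec\cO_{X,D}$, which Theorem \ref{t:main} forbids. Thus $a=0$.

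\medskip\noindent
d) \emph{$\lambda$ has no zeros on $\Sigma^h$.}

\medskip
Let $\Sigma'$ be the normalisation of a component of $\Sigma^h$, and $\Sigma'\xrightarrow{p_1}X_1\to X$ its Stein factorisation. Suppose that the divisor $E$ of $\lambda$ on $\Sigma'$ is not zero. By c), $p_1(E)$ has codimension at least two. Work over an affine open subset of $X$ meeting $p(E)$, and choose on it a function $g\ne0$ vanishing on $p(E)$.

Let $b>0$ be the maximum of $\ord_F\lambda/\ord_Fg$ over the components $F$ of $E$. For $N$ sufficiently divisible, $s=g^{Nb}/\lambda^N$ is a regular section of $\cL^{-N}$, and it does not vanish on all of $E$. By Lemma \ref{l:antinef}, its zero set is the inverse image of a closed subset $C\subset X_1$. Outside $p_1(E)$ the set $C$ coincides with $\{g=0\}$. The latter has pure codimension one, so
$$
C\supseteq\{g=0\}\supseteq p_1(E).
$$
Then $s$ vanishes on all of $E$, a contradiction.
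\end{proof}

\subsection{A numerical criterion for equivalence}

In the second part of the next statement $S$ may be a point. No flatness is required.

\begin{thm}\label{t:criterion}
Let $X$, $Y$ and $\Phi$ be as in Subsection \ref{ss:adjoints}. The following conditions are equivalent:
\begin{enumerate}
\item $\Phi$ is an equivalence.
\item $K_Y$ is numerically trivial on $\supp\Phi(\cO_x)$ for every closed point $x\in X$.
\end{enumerate}
Assume in addition that there are morphisms $X\to S$ and $Y\to S$ to a variety $S$ such that $\supp\cK\subseteq X\times_SY$ and $K_Y$ is nef over $S$. Then these conditions are also equivalent to:
\begin{enumerate}
\item[(3)] $K_Y$ is numerically trivial on $\supp\Phi(\cO_x)$ for one closed point $x\in X$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\Phi$ is an equivalence, $\lambda$ has no zeros. It then trivialises $\omega_Y$ on $\Sigma_x$, which is a finite cover of $\supp\Phi(\cO_x)$. So (1) implies (2), and (2) clearly implies (3).

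Assume (2). By Lemma \ref{l:genericX} and Proposition \ref{p:nozeros}, $\lambda$ has no zeros on $\Sigma^h$. Each fibre $\Sigma_x$ is connected and meets $\Sigma^h$, and $\cL$ is numerically trivial on it. By Lemma \ref{l:antinef}, $\lambda$ has no zeros on $\Sigma$. Hence $\Phi$ is an equivalence.

Assume now the additional hypothesis and (3). Again $\lambda$ has no zeros on $\Sigma^h$, so $p^\ast\omega_X\simeq q^\ast\omega_Y$ on a main component $\Sigma_0$. Every curve in a fibre of $X\to S$ is dominated by a curve in $\Sigma_0$, whose image in $Y$ lies in a fibre of $Y\to S$. Therefore $K_X$ is nef over $S$.

It follows that, for every closed point $y\in Y$, the line bundle $\cL$ has degree $\le0$ on all curves of $\Sigma_y$. Some connected component of $\Sigma_y$ meets $\Sigma_0$, and by Lemma \ref{l:antinef} the section $\lambda$ has no zeros on it. By Lemma \ref{l:points}, $\cO_y$ is in the image of $\Phi$. Thus $U=Y$.
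\end{proof}

By \cite[Thm.~2.4]{HLS07}, a relative integral functor between Gorenstein fibrations is an equivalence if it is so on every fibre. For a fully faithful functor to a relatively minimal fibration, one fibre is enough.

\begin{cor}\label{c:relative}
Assume that $X\to S$ and $Y\to S$ are surjective, that $\supp\cK\subseteq X\times_SY$, and that $K_Y$ is nef over $S$. Then $\Phi$ is an equivalence in each of the following cases:
\begin{enumerate}
\item $K_Y$ is numerically trivial on one fibre $Y_s$.
\item The image of $\Phi$ contains $\cO_y$ for all closed points $y$ of one fibre $Y_s$.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (3) of the theorem holds for $x\in X_s$. In the second case this is because $\lambda$ has no zeros on $\Sigma_x$, by \eqref{e:U}.
\end{proof}

The first case covers all relatively minimal fibrations whose general fibre has numerically trivial canonical class, whatever their singular and multiple fibres.

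\begin{rem}
The equality of the dimensions is needed, since the derived category of a point embeds in that of an Enriques surface. Nefness is needed in (3), as a blow-up shows. The theorem also fails for orbifolds. Let $X$ be a curve of genus at least two and $Y$ its root stack of order $m\geq2$ at a point. The inverse image is fully faithful, $K_Y$ is ample and (3) holds, but the functor is not an equivalence. Here $\lambda$ vanishes to order $1-1/m$, which is what step b) of Proposition \ref{p:nozeros} excludes for varieties.
\end{rem}

\subsection{Application to minimal models}

\begin{thm}\label{t:minimal}
Let $X$, $Y$ and $\Phi$ be as in Subsection \ref{ss:adjoints}, and assume that $K_Y$ is nef.
\begin{enumerate}
\item $\Phi$ is an equivalence if and only if $K_X$ is nef and $\nu(X)=\nu(Y)$.
\item If $\kappa(X)\ge\nu(Y)$, then $\Phi$ is an equivalence.
\item If $K_Y$ is semiample, then $\Phi$ is an equivalence if and only if $\kappa(X)=\kappa(Y)$.
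\end{enumerate}
\end{thm}

\begin{proof}
If $\Phi$ is an equivalence, then $E=0$ in \eqref{e:ineq}. So $K_X$ is nef, $\nu(X)=\nu(Y)$ and $\kappa(X)=\kappa(Y)$. If $K_Y$ is semiample then $\kappa(Y)=\nu(Y)$, so the rest of (3) follows from (2).

Put $d=\nu(Y)$, and assume either that $K_X$ is nef with $\nu(X)=d$ or that $\kappa(X)\ge d$. There are a resolution $h\colon X'\to X$ and a nef $\bQ$-divisor $M$ on $X'$ such that $h^\ast K_X-M$ is effective and
$$
M^d\cdot A_0^{n-d}>0
$$
for an ample divisor $A_0$ on $X'$. In the first case take $M=h^\ast K_X$. In the second take the free part of a sufficiently divisible pluricanonical system $|mK_X|$, divided by $m$.

We check condition (1) of Lemma \ref{l:genericX}. Consider a component of $\Sigma^h$ on which $\lambda\neq0$, and a resolution $\Sigma'$ of it for which $p$ lifts to a morphism to $X'$. Let $e=\dim\Sigma'$ and $E=\operatorname{div}\lambda$. If $e=n$, then $E$ cannot dominate $X$, so assume that $e>n$.

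We denote the inverse images of $M$ and $A_0$ on $\Sigma'$ by the same letters, and choose an ample divisor $A$ on $\Sigma'$ with $A-A_0$ ample. The divisor $N=q^\ast K_Y$ is nef, $N^{d+1}$ is numerically trivial, and $N-M$ is $\bQ$-linearly equivalent to an effective divisor. Replacing one factor at a time, we obtain
\begin{align*}
0=N^{d+1}\cdot A^{e-d-1}&\ge N\cdot M^d\cdot A_0^{n-d}\cdot A^{e-n-1}\\
&=(M^d\cdot A_0^{n-d})_{X'}\,(N\cdot A^{e-n-1}\cdot F),
\end{align*}
where $F$ is a general fibre of $\Sigma'\to X'$. On $F$ the divisor $N$ is linearly equivalent to the effective divisor $E$. Hence $E$ does not meet $F$.

By Lemma \ref{l:genericX}, $\lambda$ has no zeros on $\Sigma_\eta$, and so it has none on $\Sigma_x$ for a general closed point $x$. Then $K_Y$ is numerically trivial on $\supp\Phi(\cO_x)$, and Theorem \ref{t:criterion} applies with $S$ a point.
\end{proof}

\begin{cor}\label{c:phantom}
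Let $X$ and $Y$ be smooth varieties of the same dimension with nef canonical divisors. An exact fully faithful functor $\cdbc X\to\cdbc Y$ is an equivalence if and only if the numerical Grothendieck groups of $X$ and $Y$ have the same rank. In particular, a non-zero orthogonal to its image is never a phantom or a quasi-phantom.
\end{cor}

\begin{proof}
If the ranks agree, the functor induces an isomorphism of the rational numerical Grothendieck groups which preserves the Euler forms. By Serre duality it transforms multiplication by $\omega_X$ into multiplication by $\omega_Y$. The operator $(\omega_X-1)^j$ is non-zero exactly when $K_X^j$ is not numerically trivial, and similarly for $Y$. Hence $\nu(X)=\nu(Y)$, and Theorem \ref{t:minimal} applies. The converse is clear.
\end{proof}

\subsection{Varieties that are not uniruled}

We now drop the assumption that $K_Y$ is nef.

\begin{thm}\label{t:generic}
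Let $X$, $Y$ and $\Phi$ be as in Subsection \ref{ss:adjoints}. If $X$ is not uniruled, the open set $U$ of \eqref{e:U} is not empty. Thus $\cO_y$ is in the image of $\Phi$ for general $y$, and both orthogonals to the image are supported on the proper closed subset $Y\setminus U$.
\end{thm}

\begin{proof}
By Theorem \ref{t:main}, $X$ has canonical singularities, so $K_X$ is pseudo-effective \cite{BDPP13}. Let $h\colon\widetilde X\to X$ be a resolution. By \cite{Dem92}, $h^\ast\omega_X$ has a singular hermitian metric with plurisubharmonic local weights. For a local generator $w$ of $\omega_X$, write $|w|^2=e^{-\varphi_w}$. The function $\varphi_w$ is constant, possibly equal to $-\infty$, on every compact curve in its domain. The fibres of $h$ are connected, so $\varphi_w$ descends to a function on the corresponding open subset of $X$.

Let $y\in Y$ be a closed point and trivialise $\omega_Y$ at $y$. On $\Sigma_y$ the section $\lambda$ is a section of $p^\ast\omega_X^{-1}$, and
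$$
\psi=\log|\lambda(w)|^2+\varphi_w\circ p\colon\ \Sigma_y\to[-\infty,\infty)
$$
does not depend on $w$. Every integral curve in $\Sigma_y$ is dominated by a smooth projective curve whose morphism to $X$ lifts to $\widetilde X$. On the latter curve $\psi$ is subharmonic or identically $-\infty$, and hence constant. Therefore $\psi$ is constant on each connected component of $\Sigma_y$.

Let $\Sigma_0$ be a main component. The image in $X$ of $\Sigma_0\setminus\{\lambda=0\}$ contains a dense Zariski open subset, whereas the set where the weights equal $-\infty$ has measure zero. So there is a point $\sigma\in\Sigma_0$ with $\lambda(\sigma)\ne0$ and $\varphi_w(p(\sigma))>-\infty$. Put $y=q(\sigma)$. Then $\psi$ is finite on the connected component of $\Sigma_y$ through $\sigma$, so $\lambda$ has no zeros on this component. By Lemma \ref{l:points}, $y\in U$.
\end{proof}

In particular, a semiorthogonal decomposition of a smooth variety of dimension $n$ has at most one component equivalent to the derived category of a smooth non-uniruled variety of dimension $n$. The theorem also extends \cite[Thm.~4.1]{LLZ24} to singular varieties and to geometric genus zero.

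\begin{cor}\label{c:gentype}
If $K_X$ is big, there are a smooth variety $W$ and birational morphisms $p\colon W\to X$ and $q\colon W\to Y$ such that $E=K_{W/X}-K_{W/Y}$ is effective. If moreover $K_X$ is nef, then $\cO_y$ is in the image of $\Phi$ if and only if $y\notin q(E)$.
\end{cor}

\begin{proof}
Since $X$ has canonical singularities and $K_X$ is big, $X$ is not uniruled. Write $K_X$ as the sum of an ample and an effective $\bQ$-divisor, and let $V\subseteq X_{sm}$ be the complement of the support of the latter. The points of a main component $\Sigma_0$ lying over $V\times U$ form a dense open subset. Let $\sigma$ be one of them, with images $x$ and $y$.

The support of $G(\cO_y)$ is connected and contains $x$, and $K_X$ is numerically trivial on it by Lemma \ref{l:points}. Since $K_X$ has positive degree on every curve through $x$, this support is $\{x\}$. The object $G(\cO_y)$ has only scalar endomorphisms and no negative self-extensions, so it is a shift of $\cO_x$ \cite[Lemma 4.5]{Huy06}. Hence $\Phi(\cO_x)$ is a shift of $\cO_y$. The connected sets $\Sigma_x$ and $\Sigma_y$ therefore reduce to $\sigma$, and $\Sigma_0$ is birational to both $X$ and $Y$.

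Let $W$ be a resolution of $\Sigma_0$. By \eqref{e:ineq},
$$
K_{W/X}\sim K_{W/Y}+\operatorname{div}\lambda .
$$
Both sides are effective and the first is exceptional over $X$, so they are equal. Thus $E=\operatorname{div}\lambda$.

If $y\in q(E)$, then $y\notin U$. If $y\notin q(E)$ and $K_X$ is nef, Lemma \ref{l:antinef} shows that $\lambda$ has no zeros on a connected component of $\Sigma_y$ meeting $\Sigma_0$. Then $y\in U$ by Lemma \ref{l:points}.
\end{proof}

\begin{rem}
Theorem \ref{t:generic} fails for uniruled varieties. Let $Y$ be the blow-up of $X=\mathbb P^2$ at the base points of a general pencil of cubics. Compose the inverse image with the relative Fourier--Mukai transform of the elliptic fibration \cite[Prop.~2.7]{HLS07}. An exceptional curve $C$ is a section, so the transform of $\cO_C(-1)$ has non-zero rank. It is orthogonal to the image of the composition, which therefore contains no $\cO_y$.
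\end{rem}

\begin{thebibliography}{99}

\bibitem{BO95} A.~Bondal and D.~Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem{BO02} A.~Bondal and D.~Orlov, \emph{Derived categories of coherent sheaves}, Proceedings of the ICM (Beijing, 2002), Vol.~II, 47--56.

\bibitem{BDPP13} S.~Boucksom, J.-P.~Demailly, M.~P\u aun and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013), 201--248.

\bibitem{Bri99} T.~Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. 31 (1999), 25--34.

\bibitem{Dem92} J.-P.~Demailly, \emph{Singular Hermitian metrics on positive line bundles}, Lecture Notes in Math. 1507, Springer, 1992, 87--104.

\bibitem{ELW15} H.~Esnault, M.~Levine and O.~Wittenberg, \emph{Index of varieties over Henselian fields and Euler characteristics of coherent sheaves}, J. Algebraic Geom. 24 (2015), 693--718.

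\bibitem{HLS07} D.~Hern\'andez Ruip\'erez, A.~C.~L\'opez Mart\'{\i}n and F.~Sancho de Salas, \emph{Fourier--Mukai transforms for Gorenstein schemes}, Adv. Math. 211 (2007), 594--620.

\bibitem{Huy06} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem{Ill71} L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem{Kaw02} Y.~Kawamata, \emph{$D$-equivalence and $K$-equivalence}, J. Differential Geom. 61 (2002), 147--171.

\bibitem{Kaw17} Y.~Kawamata, \emph{Birational geometry and derived categories}, arXiv:1710.07370.

\bibitem{KO15} K.~Kawatani and S.~Okawa, \emph{Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, arXiv:1508.00564.

\bibitem{Kl66} S.~Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math. 84 (1966), 293--344.

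\bibitem{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{KM09} A.~Kuznetsov and D.~Markushevich, \emph{Symplectic structures on moduli spaces of sheaves via the Atiyah class}, J. Geom. Phys. 59 (2009), 843--860.

\bibitem{Lau88} G.~Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988), 647--671.

\bibitem{LLZ24} C.~Li, X.~Lin and X.~Zhao, \emph{Fully faithful functors, skyscraper sheaves, and birational equivalence}, arXiv:2402.12573.

\bibitem{Ola21} N.~Olander, \emph{Fully faithful functors and dimension}, preprint, 2021.

\bibitem{Or97} D.~Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. 84 (1997), 1361--1381.

\bibitem{Riz17} A.~Rizzardo, \emph{Adjoints to a Fourier--Mukai functor}, Adv. Math. 322 (2017), 83--96.

\bibitem{To07} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007), 615--667.

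\bibitem{ZZ26} N.~Zhang and S.~Zhang, \emph{Counterexamples to the inequality part of the DK conjecture in every dimension at least three}, arXiv:2612.01502.

\end{thebibliography}

\end{document}
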